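\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\def\cA{{\mathscr A}}
\def\cD{{\mathscr D}}
\def\cF{{\mathscr F}}
\def\cL{{\mathscr L}}
\def\cO{{\mathscr O}}
\def\cV{{\mathscr V}}
\def\cY{{\mathscr Y}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\vac{|0\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nolabel}[thm]{}

\begin{document}
\title{SUSY vertex algebras, the vacuum, and chiral algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heluani showed that a strongly conformal SUSY vertex algebra gives a vector bundle with flat connection on a supercurve, that its state-field correspondence does not depend on coordinates, and that the associated right $\cD$-module is a chiral algebra. We give a short proof directly from the axioms, treating the $N_W$ and $N_K$ cases together. Identities are tested on the vacuum vector. This reduces the change of coordinates formula to a group law, and the chiral algebra axioms to those of the Berezinian sheaf.
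\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{nolabel}
A conformal vertex algebra can be placed on any smooth curve, where it becomes a chiral algebra in the sense of Beilinson and Drinfeld \cite{BD}, \cite{FBZ}. The local comparison of the two notions is in \cite{HL}, and the gluing rests on Huang's change of coordinates formula \cite{Hu}, extended to the Neveu--Schwarz case by Barron \cite{Ba}. For the SUSY vertex algebras of Heluani and Kac \cite{HK}, the corresponding result is the following theorem of Heluani \cite[\S3.2, \S4.1]{H}. Later accounts of SUSY chiral algebras include \cite{HvE} and \cite{NY}.
\end{nolabel}

\begin{thm}\label{thm:main}
Let $V$ be a strongly conformal $N_W=N$ (resp.\ $N_K=N$) SUSY vertex algebra. Let $X$ be a smooth (resp.\ an oriented superconformal) supercurve of dimension $1|N$ over a Grassmann algebra $\Lambda$, with Berezinian sheaf $\omega$. Let $\cV$ be the twist of $V$ by the torsor of formal coordinates on $X$.
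\begin{enumerate}
\item For each $\Lambda$-point $x$, the state-field correspondence defines an $\End(\cV_x)$-valued section $\cY_x$ of $\cV^*$ on the punctured disk at $x$, independent of coordinates.
\item The translation operators of $V$ define a flat connection on $\cV$, independent of coordinates.
\item The operator product defines a map $\cY^2:\cV\boxtimes\cV(\infty\Delta)\to\Delta_+\cV$, independent of coordinates, which makes $\cV^r=\omega\otimes\cV$ a chiral algebra.
\end{enumerate}
\end{thm}

\begin{nolabel}
The proof in \cite{H}, modelled on \cite{FBZ}, draws on the structure theory of \cite{HK}: the commutator formula, skew-symmetry and associativity. It constructs an action of coordinate changes on the space of all state-field maps and differentiates it, once for $N_W$ and once for $N_K$. The connection comes from Harish-Chandra localization, and the Jacobi identity from associativity and a Cousin resolution.

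The proof below needs none of these steps. It rests on two observations.

First, for an \emph{infinitesimal} change of coordinates, both sides of Huang's formula are local fields. It is therefore enough to compare them on the vacuum, where the formula is the group law. The identity theorem then gives the formula on the whole group. The connection is the special case in which one argument is the vacuum.

Second, the functions $Y(a_1,Z_1)\cdots Y(a_n,Z_n)\vac$ map $\cV^r$ to copies of $\omega$, compatibly with the brackets, and they separate sections. So $\cV^r$ inherits the chiral algebra axioms from $\omega$, where each is checked on a single section. Since these functions are symmetric, only the product of the two operators next to the vacuum has to be expanded. This is why associativity is not needed.
\end{nolabel}

\begin{nolabel}
The ingredients have a long history. Testing a local field on the vacuum is Goddard's uniqueness theorem \cite{Go}, used there for M\"obius transformations. The closest precursor of the first observation is Gaberdiel's treatment of general coordinate changes \cite{Ga}. He assumes that the exponentiated Virasoro action preserves locality, and compares the two sides on the vacuum by an explicit recursion. Working with nilpotent parameters removes both the assumption and the recursion. Lemma \ref{lem:local}(2) is essentially the easy case of Dong's lemma \cite{K}. Rationality and symmetry of correlation functions go back to \cite{FHL}, and comparison with the bracket of $\omega$ is an idea of \cite{BD} and \cite{FBZ}. What we contribute is the way these are combined. All the vertex algebra identities that we use are proved below.
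\end{nolabel}

\begin{nolabel}
Section \ref{sec:prelim} fixes conventions and proves the uniqueness lemma. Section \ref{sec:bundle} proves the change of coordinates formula and parts (1) and (2) of the theorem. Section \ref{sec:chiral} proves part (3).
\end{nolabel}

\numberwithin{thm}{subsection}
\section{Preliminaries}\label{sec:prelim}
\subsection{SUSY vertex algebras}

\begin{nolabel}
The sign rule is in force throughout. Put $\eps=0$ in the $N_W$ case and $\eps=1$ in the $N_K$ case. Points $Z=(z,\theta^i)$ and $W=(w,\zeta^i)$ of $\mathbb A^{1|N}$ form a group under
\[
ZW=\Bigl(z+w-\eps\sum_i\theta^i\zeta^i,\ \theta+\zeta\Bigr).
\]
We write
\[
Z-W:=W^{-1}Z=\Bigl(z-w-\eps\sum_i\theta^i\zeta^i,\ \theta-\zeta\Bigr),
\]
and set $D^i=\partial_{\theta^i}+\eps\theta^i\partial_z$ and $\bar D^i=\partial_{\theta^i}-\eps\theta^i\partial_z$. The left translation $t_W:Z\mapsto WZ$ acts on functions by $\exp(w\partial_z+\sum\zeta^i\bar D^i)$. The vector fields $\partial_z$ and $D^i$ are left invariant.
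\end{nolabel}

\begin{nolabel}
A \emph{SUSY vertex algebra} is a complex superspace $V$ with an even vector $\vac\ne0$, an even operator $T$, odd operators $S^1,\dots,S^N$, and an even map $a\otimes b\mapsto Y(a,Z)b\in V((Z))=V((z))[\theta]$. The operators satisfy $[T,S^i]=0$ and $[S^i,S^j]=2\eps\delta_{ij}T$, and the axioms are:
\begin{itemize}
\item $T\vac=S^i\vac=0$, and $Y(a,Z)\vac$ is a power series with constant term $a$;
\item $[T,Y(a,Z)]=\partial_zY(a,Z)$ and $[S^i,Y(a,Z)]=\bar D^iY(a,Z)$;
\item $Y(a,Z)$ and $Y(b,W)$ are \emph{local}: $(z-w)^n[Y(a,Z),Y(b,W)]=0$ for $n\gg0$.
\end{itemize}

Put $Z\nabla=zT+\sum\theta^iS^i$, so that $e^{Z\nabla}e^{W\nabla}=e^{(ZW)\nabla}$. We have
\begin{equation}\label{eq:transl}
Y(a,Z)\vac=e^{Z\nabla}a,\qquad Y(a,Z)e^{W\nabla}=e^{W\nabla}Y(a,Z-W),
\end{equation}
where the second identity is expanded in powers of $W$. For the first, the axioms show that $Z\nabla$ acts on $Y(a,Z)\vac$ as the Euler operator $z\partial_z+\sum\theta^i\partial_{\theta^i}$, which determines the series degree by degree. The second is the exponential of the second axiom.

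The \emph{nonnegative modes} of $u\in V$ are the coefficients of the monomials in $Y(u,Z)$ with a negative power of $z$. Call an operator \emph{inner} if it is a linear combination of nonnegative modes of finitely many vectors. The combination may be infinite, since it is finite on each vector. Inner operators kill $\vac$.

Let $\cL$ be the space of superfields $B(Z):V\to V((Z))$ that are local with every $Y(b,W)$.
\end{nolabel}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item An element $B(Z)$ of $\cL$ is determined by $B(Z)\vac$.
\item $\cL$ is stable under $\partial_z$, $\partial_{\theta^i}$, multiplication by power series in $Z$, and commutators with inner operators.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $B(Z)\vac=0$, locality gives $(z-w)^nB(Z)Y(b,W)\vac=0$. Setting $W=0$ gives $B(Z)b=0$.

(2) Only the last assertion needs an argument. Take $B\in\cL$ and $u,b\in V$, and let $n$ be an order of locality for all three pairs. Put
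\[
C=(z-w)^n\bigl[[Y(u,Z_0),B(Z)],Y(b,W)\bigr].
\]
This is killed by $(z_0-z)^n$. By the Jacobi identity for commutators, it is also killed by $(z_0-w)^n$. Hence it is killed by $(z-w)^{2n}$. Taking coefficients in $Z_0$ shows that the commutator of $B$ with any mode of $u$ is local with $Y(b,W)$, of order $3n$ independent of the mode.
\end{proof}

\begin{nolabel}
As a first application,
\begin{equation}\label{eq:deriv}
Y(\vac,Z)=\id,\qquad Y(Ta,Z)=\partial_zY(a,Z),\qquad Y(S^ia,Z)=D^iY(a,Z).
\end{equation}
Indeed, all these fields lie in $\cL$, and the identities hold on $\vac$ by \eqref{eq:transl}. For the last two, differentiate $e^{Z\nabla}e^{W\nabla}a=e^{(ZW)\nabla}a$ at $W=0$.
\end{nolabel}

\subsection{Supercurves}

\begin{nolabel}\label{no:curves}
Let $X$ be smooth of dimension $1|N$ over $\Lambda$, algebraic or analytic. Products and differential operators are relative to $\Lambda$. A \emph{chart} is a local (possibly \'etale) coordinate system $Z$. For $\eps=1$ we use only charts of the superconformal atlas, whose changes of coordinates preserve the distribution spanned by the $D^i$. Equivalently, they preserve $dz+\sum\theta^id\theta^i$ up to a factor.

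On $X^n$ we write $Z_1,\dots,Z_n$ for the copies of $Z$, and $z_{ik}=z_i-z_k$. Near the small diagonal, $z_{ik}=0$ cuts out the underlying set of the diagonal $\Delta_{ik}$. The notation $\cF(\infty\Delta)$ allows poles of finite order along all the $\Delta_{ik}$, so it means that the $z_{ik}$ are inverted.

The superconformal case needs no separate $\cD$-module theory. The equation $z-w-\sum\theta^i\zeta^i$ of the superdiagonal differs from $z-w$ by a nilpotent, so inverting either has the same effect. Moreover $(D^i)^2=\partial_z$, so the functions and the $D^i$ generate all differential operators.
\end{nolabel}

\section{The vector bundle of a SUSY vertex algebra}\label{sec:bundle}
\subsection{The group of coordinate changes}

\begin{nolabel}
For $\eps=1$, all automorphisms and vector fields in this subsection are required to be superconformal. Let $\fg$ be the Lie superalgebra of vector fields on the formal disk of dimension $1|N$, and $\fk$ the subalgebra of those vanishing at the origin. Let $K$ be the identity component of the supergroup of automorphisms fixing the origin, with composition of maps as its product. Its Lie superalgebra is $\fk$. For $\eps=0$ the full group is already connected.

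Let $R$ be a finite-dimensional local commutative superalgebra, with maximal ideal $\fm$. An automorphism $\rho$ of the formal disk over $R$ is \emph{infinitesimal} if it is the identity modulo $\fm$. It need not fix the origin. Such a $\rho$ acts on functions as $\exp\xi$ for a unique even $\xi\in\fm\otimes\fg$, and the exponential is a finite sum.
\end{nolabel}

\begin{nolabel}\label{no:conformal}
In a conformal SUSY vertex algebra, the nonnegative modes of the conformal vectors represent $\fg$. The algebra is \emph{strongly conformal} if the action of $\fk$ exponentiates to $K$ \cite[\S2.1, \S3.2]{H}. We use exactly these data, namely:
\begin{itemize}
\item A representation $\xi\mapsto L_\xi$ of $\fg$ on $V$ by inner operators, with $L_{\partial_z}=-T$ and $L_{\bar D^i}=-S^i$.
\item A representation $U$ of $K$ on $V$, a union of finite-dimensional algebraic ones, such that $U(\rho)=\exp(-L_\xi)$ when $\rho$ is infinitesimal and acts on functions as $\exp\xi$.
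\end{itemize}
In the notation of \cite{H}, $U(\rho)=R(\rho)^{-1}$.

The formula $U(\rho)=\exp(-L_\xi)$ makes sense for all infinitesimal automorphisms, including those that move the origin. By the Campbell--Hausdorff formula it satisfies $U(\rho\circ\tau)=U(\rho)U(\tau)$. In particular, $U(t_W)=e^{W\nabla}$ for $W$ with entries in $\fm$.
\end{nolabel}

\begin{lem}\label{lem:identity}
A regular function on $K$ that vanishes at all infinitesimal points of $K$ is zero.
\end{lem}

\begin{proof}
$K$ is the projective limit of its images $K_m$ in the groups of $m$-jets, so the function is defined on some $K_m$. This is a connected algebraic supergroup in characteristic zero, hence smooth and irreducible. Its Lie superalgebra is a quotient of $\fk$. Its infinitesimal points are exponentials, so they lift to $K$. Thus the Taylor series of the function at the identity is zero, and so is the function.
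\end{proof}

For example, $\vac$ is $K$-invariant, because inner operators kill it.

\subsection{Sections and the connection}

\begin{nolabel}
Let $R$ be any commutative superalgebra and $\rho\in K(R)$. Recentering $\rho$ at $Z$ gives $\rho_Z(W)=\rho(ZW)-\rho(Z)$. Equivalently,
\begin{equation}\label{eq:law}
\rho\circ t_Z=t_{\rho(Z)}\circ\rho_Z .
\end{equation}
The automorphism $\rho_Z$ fixes the origin and equals $\rho$ at $Z=0$, so it lies in $K(R[[Z]])$. For $a\in V$, the vector $U(\rho_Z)a$ is a finite sum $\sum f_i(Z)a_i$ with $f_i\in R[[Z]]$ and $a_i\in V$. The even component of $\rho(Z)$ is $z$ times a unit modulo the nilpotent ideal $(\theta)$. Hence $\rho(Z)$ can be substituted into Laurent series.
\end{nolabel}

\begin{thm}[Change of coordinates]\label{thm:change}
For $\rho\in K(R)$ and $a,b\in V$,
\[
U(\rho)Y(a,Z)b=Y\bigl(U(\rho_Z)a,\rho(Z)\bigr)U(\rho)b\qquad\text{in }(R\otimes V)((Z)).
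\]
\end{thm}

\begin{proof}
Both sides are natural in $R$, so their coefficients are regular $V$-valued functions on $K$. By Lemma \ref{lem:identity} we may assume that $\rho$ is infinitesimal. Consider
\[
A(Z)=U(\rho)Y(a,Z)U(\rho)^{-1},\qquad B(Z)=Y\bigl(U(\rho_Z)a,\rho(Z)\bigr).
\]
The first is the finite sum $\exp(-\ad L_\xi)Y(a,Z)$. The second is $\sum f_i(Z)Y(a_i,\rho(Z))$, and its Taylor expansion around $Z$ is finite because $\rho(Z)\equiv Z$ modulo $\fm$. By Lemma \ref{lem:local}(2), both lie in $R\otimes\cL$. On the vacuum,
\[
A(Z)\vac=U(\rho)e^{Z\nabla}a,\qquad B(Z)\vac=e^{\rho(Z)\nabla}U(\rho_Z)a .
\]
Over each ring $R[[Z]]/(Z)^k$, all four automorphisms in \eqref{eq:law} are infinitesimal. Applying $U$ to \eqref{eq:law} therefore shows that these two series agree. By Lemma \ref{lem:local}(1), $A=B$.
\end{proof}

\begin{nolabel}\label{no:bundle}
A chart $Z$ gives a formal coordinate $Z-Z(p)$ centered at each point $p$, with values in any superalgebra. Two charts determine an element $g_p$ by
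\[
Z'-Z'(p)=g_p\bigl(Z-Z(p)\bigr).
\]
For $\eps=0$ it lies in $K$. For $\eps=1$, \emph{oriented} means that the atlas has been chosen so that it lies in $K$. The bundle $\cV$ is $\cO\otimes V$ in each chart, with transition functions $p\mapsto U(g_p)$. For $q$ in the formal neighborhood of $p$, the definitions give
\begin{equation}\label{eq:recenter}
(g_p)_{Z(q)-Z(p)}=g_q ,
\end{equation}
since both sides carry $Z-Z(q)$ to $Z'-Z'(q)$.
\end{nolabel}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
In a formal coordinate $Z$ centered at $x$, the section $\cY_x$ sends a constant section $a$ of $\cV$ and a vector $b\in\cV_x$ to $Y(a,Z)b$. In the coordinate $\rho(Z)$, vectors of the fiber $\cV_x$ are transformed by $U(\rho)$. By \eqref{eq:recenter}, sections over the disk are transformed by $U(\rho_Z)$. So the assertion is Theorem \ref{thm:change} with $R=\Lambda$.
\end{proof}

\begin{nolabel}\label{no:two}
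Now let the center vary. Take $R$ to be the functions of the second point of $X^2$, so that the completion of $\cO_{X^2}$ along the diagonal is $R[[Z_1-Z_2]]$. Write $g_1,g_2$ for the values of $g$ at the two points. Theorem \ref{thm:change} for $\rho=g_2$, together with \eqref{eq:recenter}, reads
\[
U(g_2)Y(a,Z_1-Z_2)b=Y\bigl(U(g_1)a,Z_1'-Z_2'\bigr)U(g_2)b .
\]
Hence the map
\begin{equation}\label{eq:ope}
\widehat\cY:\ f\,a\boxtimes b\longmapsto f\,Y(a,Z_1-Z_2)b
\end{equation}
does not depend on the chart. It goes from $\cV\boxtimes\cV(\infty\Delta)$ to Laurent series along the diagonal with values in $\cO\boxtimes\cV$. Its polar part is the required map
\[
\cY^2:\cV\boxtimes\cV(\infty\Delta)\longrightarrow\Delta_+\cV:=(\cO\boxtimes\cV)(\infty\Delta)/(\cO\boxtimes\cV).
\]
\end{nolabel}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The vacuum is a global section of $\cV$. For a vector field $\eta$ and a section $s$, put
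\[
\nabla_\eta s=\bigl(\eta_1\,\widehat\cY(s\boxtimes\vac)\bigr)\big|_\Delta ,
\]
where $\eta_1$ differentiates in the first variable. This involves no choice of chart. In a chart, $\widehat\cY(a\boxtimes\vac)=e^{(Z_1-Z_2)\nabla}a$, and so
\[
\nabla_{\partial_z}=\partial_z+T,\qquad\nabla_{D^i}=D^i+S^i .
\]
These are the operators of \cite{H}. The connection is flat because $T,S^i$ satisfy the same commutation relations as $\partial_z,D^i$.
\end{proof}

\section{The chiral algebra structure}\label{sec:chiral}
\subsection{Chiral algebras and the Berezinian}

\begin{nolabel}
We recall the $\cD$-module conventions needed to state the axioms; see \cite{BD}, \cite[\S4.1]{H} and \cite{P}. The sheaf $\omega$ is a right $\cD$-module, with local generator $dZ$ of parity $N$. Tensoring with $\omega$ turns left modules into right modules, and we keep the same names for morphisms. The direct image of a right module $\cA$ along the diagonal is
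\[
\Delta_!\cA=(\omega\boxtimes\cA)(\infty\Delta)/(\omega\boxtimes\cA).
\]
It is generated by a canonical copy of $\cA$. In a chart, this copy consists of the sections $\iota(s)=\delta_{12}\boxtimes s$, where
\[
\delta_{ik}=\frac{(\theta_i^1-\theta_k^1)\cdots(\theta_i^N-\theta_k^N)}{z_{ik}}\,dZ_i .
\]
Note that $\delta_{ik}$ is even.

The same construction gives the direct images $\Delta_{ik!}$ from $X^2$ to $X^3$. The direct image along the small diagonal is $\Delta_{123!}\cA=\Delta_{23!}\Delta_!\cA$, and we again write $\iota$ for its canonical copy of $\cA$. The actions of permutations on $\Delta_!\cA$ and $\Delta_{123!}\cA$, and the identifications between iterated direct images, are the isomorphisms of $\cD$-modules that are the identity on $\iota(\cA)$. They are natural in $\cA$.

Let $\mu:\cA^{\boxtimes2}(\infty\Delta)\to\Delta_!\cA$ be a morphism of $\cD$-modules. Define maps $\cA^{\boxtimes3}(\infty\Delta)\to\Delta_{123!}\cA$ by
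\[
\mu_{1\{23\}}=\Delta_{23!}(\mu)\circ(\id\boxtimes\mu),\qquad
\mu_{\{12\}3}=\Delta_{12!}(\mu)\circ(\mu\boxtimes\id),
\]
where the inner maps are extended to allow poles on the other diagonals. Let $\mu_{2\{13\}}$ be the conjugate of $\mu_{1\{23\}}$ by the transposition $(12)$.
\end{nolabel}

\begin{defn}
The pair $(\cA,\mu)$ is a \emph{chiral algebra} if:
\begin{itemize}
\item (skew-symmetry) the conjugate of $\mu$ by $(12)$ is $-\mu$;
\item (Jacobi identity) $J(\mu):=\mu_{1\{23\}}-\mu_{\{12\}3}-\mu_{2\{13\}}=0$;
\item (unit) there is an embedding of $\cD$-modules $\omega\to\cA$ such that $\mu$ restricts to the projection $(\omega\boxtimes\cA)(\infty\Delta)\to\Delta_!\cA$.
\end{itemize}
\end{defn}

As for Lie algebras, if $\mu$ is skew-symmetric then $J(\mu)$ is the sum of the three cyclic conjugates of $\mu_{1\{23\}}$.

\begin{lem}\label{lem:omega}
The projection $\mu^\omega:\omega^{\boxtimes2}(\infty\Delta)\to\Delta_!\omega$ is skew-symmetric and satisfies the Jacobi identity.
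\end{lem}

\begin{proof}
The $\cD$-module $\omega^{\boxtimes2}(\infty\Delta)$ is generated by $e_2=\delta_{12}\boxtimes dZ_2$. Indeed, derivatives in $\theta_1$ remove the numerator, and derivatives in $z_1$ produce the higher poles. The transposition multiplies $e_2$ by $(-1)^{N+1}(-1)^N=-1$, and it fixes $\mu^\omega(e_2)=\iota(dZ)$. This proves skew-symmetry.

Multiplying repeatedly by $1=(z_{12}+z_{23})/z_{13}$ writes any section of $\omega^{\boxtimes3}(\infty\Delta)$ as a sum of sections with no pole on $\Delta_{12}$ or no pole on $\Delta_{23}$. Since $J(\mu^\omega)$ is cyclically invariant, it suffices to treat the first kind. As above, these form the $\cD$-module generated by $e_3=\delta_{13}\boxtimes\delta_{23}\boxtimes dZ_3$. We have $\mu^\omega_{\{12\}3}(e_3)=0$ and $\mu^\omega_{1\{23\}}(e_3)=\iota(dZ)$. The transposition $(12)$ fixes $e_3$, because $\delta_{13}$ and $\delta_{23}$ are even. Hence $\mu^\omega_{2\{13\}}(e_3)=\iota(dZ)$ as well, and $J(\mu^\omega)(e_3)=0$.
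\end{proof}

\subsection{Correlation functions}

\begin{nolabel}\label{no:phi}
The dilations $d_t(z,\theta)=(t^2z,t\theta)$ lie in $K$ and define a grading $V=\bigoplus_{j\in\mathbb Z}V_j$, with $U(d_t)=t^j$ on $V_j$. Let $p_j:V\to V_j$ be the projections, and put $\deg z=2$, $\deg\theta^i=1$. Since $(d_t)_Z=d_t$, Theorem \ref{thm:change} says that a monomial of degree $e$ in $Y(a,Z)b$ has a coefficient of degree $\deg a+\deg b+e$. In particular, $T$ and the $S^i$ raise degree.

Take homogeneous $a_1,\dots,a_n\in V$ and a large even integer $m$. By locality, the operators in
\[
P=\prod_{i<k}z_{ik}^m\cdot Y(a_1,Z_1)\cdots Y(a_n,Z_n)\vac
\]
may be permuted according to the sign rule. Moving each of them in turn next to $\vac$ shows that $P$ is a power series. Its component $p_jP$ is homogeneous, hence a polynomial. So $p_jY(a_1,Z_1)\cdots Y(a_n,Z_n)\vac$ is the expansion in $|z_1|>\dots>|z_n|$ of the rational function
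\[
\Phi_n(a_1,Z_1;\dots;a_n,Z_n)=p_jP\Big/\prod_{i<k}z_{ik}^m .
\]
We suppress $j$ from the notation. Fix a chart and extend $\Phi_n$ linearly over functions. Near the small diagonal of $X^n$ this gives
\[
\Phi_n:(\cV^r)^{\boxtimes n}(\infty\Delta)\longrightarrow V_j\otimes\omega^{\boxtimes n}(\infty\Delta),
\]
where $V_j$ is a constant factor. These maps have three properties.
\begin{enumerate}
\item[(a)] They commute with permutations, by locality.
\item[(b)] They are morphisms of $\cD$-modules, by \eqref{eq:deriv} and the formulas for $\nabla$.
\item[(c)] As $j$ varies, the maps $\Delta_!\Phi_1$ are jointly injective, and so are the maps $\Delta_{123!}\Phi_1$.
\end{enumerate}
To see (c), identify $\Delta_!\cV^r$ with $V\otimes\Delta_!\omega$ using the chart. Then $\Delta_!\Phi_1$ is $p_je^{Z_2\nabla}$. If $j$ is the lowest degree occurring in a nonzero section, this map returns its component of degree $j$, because $T$ and $S^i$ raise degree. The same argument applies on $X^3$.
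\end{nolabel}

\begin{lem}\label{lem:ope}
Write $Y(a,Z-W)b=\sum_k(z-w)^kc_k$ with $c_k\in V[\theta,\zeta]$. For $l\ge0$ and $u\in V$, the rational functions
\begin{gather*}
\Phi_2(a,Z;b,W)-\sum_{k<l}(z-w)^k\,\Phi_1(c_k,W),\\
\Phi_3(u,Z_0;a,Z;b,W)-\sum_{k<l}(z-w)^k\,\Phi_2(u,Z_0;c_k,W)
\end{gather*}
vanish to order at least $l$ along $z=w$.
\end{lem}

\begin{proof}
By \eqref{eq:transl}, $Y(a,Z)Y(b,W)\vac=e^{W\nabla}Y(a,Z-W)b$. So for large $m$,
\[
(z-w)^m\Bigl(Y(a,Z)Y(b,W)\vac-\sum_{k<l}(z-w)^kY(c_k,W)\vac\Bigr)\in(z-w)^{m+l}\,V[[Z,W]] .
\]
Apply $p_j$, or else apply $p_jY(u,Z_0)$ and multiply by a large power of $(z_0-z)(z_0-w)$. In both cases the result is a polynomial whose $z$-derivatives of order less than $m+l$ vanish at $z=w$. It is therefore divisible by $(z-w)^{m+l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The map $\cY^2$ is independent of coordinates by \ref{no:two}. Let $\mu:(\cV^r)^{\boxtimes2}(\infty\Delta)\to\Delta_!\cV^r$ be its tensor product with $\omega\boxtimes\omega$. The targets of all the maps in the axioms are supported on the small diagonal, so we may check the axioms in one chart.

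We let $\mu^\omega$ act as the identity on the factor $V_j$. Multiply the two functions in Lemma \ref{lem:ope} by an arbitrary function with a pole of order at most $l$ along $z=w$, and take polar parts. This gives
\begin{align}
\Delta_!\Phi_1\circ\mu&=\mu^\omega\circ\Phi_2,\label{eq:i2}\\
\Delta_{23!}\Phi_2\circ(\id\boxtimes\mu)&=(\id\boxtimes\mu^\omega)\circ\Phi_3.\label{eq:i3}
\end{align}

By (b) and Lemma \ref{lem:omega}, the right side of \eqref{eq:i2} is a morphism of $\cD$-modules, and by (a) it is skew-symmetric. The map $\Delta_!\Phi_1$ is a morphism of $\cD$-modules commuting with the transposition. So by (c), $\mu$ is a skew-symmetric morphism of $\cD$-modules.

Apply $\Delta_{23!}$ to \eqref{eq:i2}, compose with $\id\boxtimes\mu$, and use \eqref{eq:i3}. We obtain
\[
\Delta_{123!}\Phi_1\circ\mu_{1\{23\}}=\mu^\omega_{1\{23\}}\circ\Phi_3 .
\]
Both $\Phi_3$ and $\Delta_{123!}\Phi_1$ commute with permutations. Summing the three cyclic conjugates therefore gives
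\[
\Delta_{123!}\Phi_1\circ J(\mu)=J(\mu^\omega)\circ\Phi_3=0,
\]
and $J(\mu)=0$ by (c).

Finally, $\vac$ is a global horizontal section of $\cV$, so it defines an embedding of $\cD$-modules $\omega\to\cV^r$. Since $Y(\vac,Z)=\id$, the restriction of $\mu$ to $(\omega\boxtimes\cV^r)(\infty\Delta)$ is the projection onto $\Delta_!\cV^r$. This is the unit axiom.
\end{proof}

\end{document}
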